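# On the quark and gluon pressures in the hadron mass decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark and gluon energies and pressures inside a hadron depend on the renormalization scale and scheme. We show that a physical requirement removes this freedom. For a heavy flavor we prove, to all orders in $\alpha_s$, that exactly one energy-momentum tensor decouples from hadrons without this flavor and has the color Lorentz force as its divergence in the static limit. The force law alone already fixes the pressure. The standard schemes violate it at every scale. Flavor symmetry extends the definition to light quarks, and with charm as the reference flavor no adjustable scale or parameter remains. The heavy-quark pressure obeys a virial theorem, which proves that quarks are repulsive in nonrelativistic hadrons. We also obtain the full decomposition of weakly coupled quarkonium at next-to-next-to-leading order, and an estimate for the nucleon.

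## 1 Introduction

The Higgs mechanism accounts for only a small part of the nucleon mass. The rest is generated by Quantum Chromodynamics (QCD), and it is natural to ask how it is shared between quarks and gluons. The tool for this is the energy-momentum tensor (EMT) $T^{\mu\nu}$. It is conserved and finite, and its trace is [1]

$$\Theta=\frac{\beta(g)}{2g}\,G^2+(1+\gamma_m)\sum_f S_f,\qquad S_f=m_f\bar q_fq_f. \tag{1}$$

Following the work of Ji [2], Lorcé [3] associated with a splitting $T^{\mu\nu}=\sum_iT_i^{\mu\nu}$ the internal energies and pressure-volume works

$$U_i=\langle T_i^{00}\rangle,\qquad W_i=\tfrac13\langle T_i^{kk}\rangle,\qquad \sum_iU_i=M,\qquad\sum_iW_i=0. \tag{2}$$

Here $\langle O\rangle$ is the vacuum-subtracted, spin-averaged expectation value of $\int d^3r\,O$ in a hadron of mass $M$ at rest. He concluded that quarks are repulsive inside the nucleon and that gluons are attractive.

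It was then realized that $U_i$ and $W_i$ depend on the scheme as well as on the scale [4,5]. The $\overline{\rm MS}$ traces have been computed to four loops [4,6]. The decomposition has been evaluated at next-to-next-to-leading order (NNLO) for the nucleon [7], and on the lattice for charmonium [8]. Schemes with scale-independent traces contain a free constant, for which a value was proposed in [6]. The ambiguity also affects the force on quarks, $\partial_\mu T_q^{\mu i}$, recently used as evidence for confinement [9].

Our starting point is that the force on a static quark is unambiguous. We require the quark EMT to reproduce it, and show that this determines the decomposition.

The idea of counting the self-field as part of a charged particle comes from classical electrodynamics [10]. We also use heavy-quark decoupling [11–14] and heavy-quark effective theory [15], both of which are standard. To our knowledge, the uniqueness theorem and the resulting tensor are new.

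Section 2 explains what goes wrong in the standard schemes, and Section 3 contains the construction and the proof. We work out the consequences in Section 4 and conclude in Section 5.

## 2 A critique of the standard schemes

We consider QCD with $n_l$ light flavors and a heavy flavor $Q$ of pole mass $m$. We write

$$a=\frac{\alpha_s(\mu)}{4\pi},\qquad L=\ln\frac{\mu^2}{m^2},\qquad \frac{d\ln a}{d\ln\mu}=-2\beta_0a-2\beta_1a^2-\dots,$$

with $\beta_0=11-\frac23(n_l+1)$ and $C_F=\frac43$. Primes denote quantities of the theory without $Q$. The subscript $L$ denotes a sum over light flavors.

A bar on a tensor denotes its traceless part. The $\overline{\rm MS}$ operators $\bar T_f^{\mu\nu}$ measure the momentum fractions $\langle x\rangle_f$, and $\sigma_f=\langle S_f\rangle$. The traceless part and the trace of an EMT determine, respectively,

$$H_i=U_i+W_i,\qquad I_i=U_i-3W_i. \tag{3}$$

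### 2.1 Minimal subtraction

An on-shell quark $Q$ has momentum fraction $h_Q$ and sigma term $sm$. At one loop these follow from the electron results [16] by $\alpha\to C_F\alpha_s$:

$$h_Q=1-C_Fa\left(\tfrac83L+\tfrac{34}9\right),\qquad s=1-6C_Fa. \tag{4}$$

The one-loop trace of the $\overline{\rm MS}$ tensor $T_Q^{\mu\nu}$ is $(1+\frac43C_Fa)S_Q+\frac a3G^2$ [4]. By Eq. (3), a quark at rest then has the self-pressure

$$W_{\rm self}=C_Fa\,m\left(\tfrac29-\tfrac23L\right). \tag{5}$$

This term has nothing to do with binding. Yet it grows with $m$ and dominates $W_Q$ in a sufficiently heavy hadron, with a sign set by the choice of $\mu$. It also produces a force density $W_{\rm self}\nabla\rho$ on a free quark of density $\rho$.

### 2.2 Schemes with invariant traces

One may instead keep $\bar T_f^{\mu\nu}$ and choose the scale-independent trace

$$S_f+\kappa\Big(\Theta-\sum_{f'}S_{f'}\Big). \tag{6}$$

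The D2 and D3 schemes of [5] correspond to $\kappa=0$ and $\kappa=1/(n_l+1)$. The proposal of [6] corresponds to $\kappa=-2/(3\beta_0)$.

The self-pressure is now $C_Fa\,m(\frac59-\frac32\kappa-\frac23L)$, so the first problem remains. There is also a second one. In a hadron without valence $Q$, one has $\sigma_Q\to\frac{2}{3\beta_0'}(M-\sigma_L)$ as $m\to\infty$ [11]. Unless $\kappa=-2/(3\beta_0)$, an infinitely heavy quark therefore contributes a finite pressure to the nucleon. In $\overline{\rm MS}$ this contribution cancels at leading order [7].

## 3 A new decomposition

### 3.1 The heavy-quark limit

Any renormalized quark EMT is a gauge-invariant symmetric tensor of dimension four, even under $C$ and $P$. Operators without physical matrix elements can be dropped. It is therefore a combination of the $2n_l+4$ operators

$$\bar T_f^{\mu\nu},\qquad \bar T_g^{\mu\nu},\qquad \eta^{\mu\nu}S_f,\qquad \eta^{\mu\nu}G^2, \tag{7}$$

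where $f$ includes $Q$. Let $\mathcal C$ be the set of such combinations whose coefficients are formal power series in $a$, polynomial in $L$ at each order. Let $\mathcal C'$ be the analogous set without $Q$, which has $2n_l+2$ basis elements. A change of scheme or scale is a change of basis in these sets.

Our only dynamical input is the standard matching of local operators onto the heavy-quark effective theory [15], in dimensional regularization and with the pole mass. The matching coefficients are perturbative, while the matrix elements of the effective operators need not be.

Let $\psi$ be the Pauli field of the heavy quark and $\boldsymbol\pi=-i\nabla-g\boldsymbol A$. Identical antiquark terms are always understood. We define

$$\rho=\psi^\dagger\psi,\qquad \mathcal P^i=\tfrac12\psi^\dagger\pi^i\psi+{\rm h.c.},\qquad \Sigma^i=\psi^\dagger\sigma^i\psi,\qquad \mathcal K^{ij}=\frac{\psi^\dagger\{\pi^i,\pi^j\}\psi}{2m}. \tag{8}$$

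Every $X\in\mathcal C$ then has the expansion

$$\begin{aligned}
X^{00}&=(x_1+x_2)\,m\rho+\tfrac12(x_1-x_2)\,\mathcal K^{kk}+Y^{00}+\dots,\\
X^{0i}&=x_1\mathcal P^i+x_3\,\epsilon^{ijk}\nabla^j\Sigma^k+Y^{0i}+O(1/m),\\
X^{ij}&=-x_2\,\delta^{ij}\left(m\rho-\tfrac12\mathcal K^{kk}\right)+x_1\mathcal K^{ij}+Y^{ij}+\dots,
\end{aligned}\tag{9}$$

with $Y\in\mathcal C'$. The dots begin at order $1/m$, where they contain only spin-dependent operators, total derivatives and a term $O(a^2)\,m_f^2\rho/m$. We neglect the last of these. Corrections without heavy fields begin at order $1/m^2$.

To see that Eq. (9) is complete, note that time derivatives of $\psi$ are removed by the equation of motion. Odd powers of light masses cannot multiply heavy bilinears, by chiral symmetry. The remaining bilinears are classified by dimension.

- At dimension three, rotation invariance leaves only $\rho$, in $X^{00}$ and $X^{ij}$.
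- At dimension four, a bilinear contains one spatial derivative and is odd under parity, so it can appear only in $X^{0i}$. Time reversal excludes $\nabla\rho$ and $\psi^\dagger\boldsymbol\sigma\times\boldsymbol\pi\,\psi$, leaving the two operators shown.
- At dimension five, the only spin-independent bilinear in $X^{00}$ or $X^{ij}$ that is not a total derivative is $\mathcal K^{ij}$, apart from $m_f^2\rho$.

The coefficients are related by Lorentz invariance, as in the usual reparametrization argument [17]. Loop integrals of the effective theory are scaleless for a single on-shell quark. The coefficients can thus be read off from the forward matrix element, which in nonrelativistic normalization is

$$\frac{x_1\,p^\mu p^\nu+x_2\,m^2\eta^{\mu\nu}}{p^0}. \tag{10}$$

Expanding it in $\boldsymbol p/m$ gives Eq. (9). The numbers $x_{1,2}$ are infrared finite, because $\rho$ is not renormalized and no other operator mixes logarithmically with $m\rho$.

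### 3.2 Existence and uniqueness

Equation (9) defines a linear map $\Phi(X)=(x_1,x_2,Y)$.

**Theorem.** The following holds to all orders in $a$.

(i) There is exactly one $\mathcal T_Q\in\mathcal C$ with $\Phi(\mathcal T_Q)=(1,0,0)$. It is independent of the renormalization scale and scheme.

(ii) A tensor $X\in\mathcal C$ obeys the force law

$$\partial_\mu X^{\mu i}=\psi^\dagger gE^i\psi+O(1/m) \tag{11}$$

if and only if $X=\mathcal T_Q+\lambda T$ for a constant $\lambda$.

(iii) All tensors obeying Eq. (11) give the same pressure in every hadron. Among them, only $\mathcal T_Q$ decouples from hadrons without valence $Q$.

**Proof of (i).** The map $\Phi$ is a square matrix of size $2n_l+4$ whose entries are power series in $a$. At order $a^0$ it sends $\bar T_Q$ to $(1,-\frac14,0)$, $\eta S_Q$ to $(0,1,0)$, and each light operator to itself. This leading matrix is invertible, so $\Phi$ is invertible order by order.

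The conditions $x_1=1$ and $x_2=0$ refer to on-shell matrix elements, and $Y=0$ holds in every basis if it holds in one. Their unique solution is therefore independent of $\mu$ and of the scheme.

**Proof of (ii).** We first show that a conserved $Y\in\mathcal C'$ is a multiple of $T'$. Use the basis $T_f'$, $T_g'$, $\eta S_f'$, $\eta G'^2$, and subtract a multiple of $T'$ to remove $T_g'$. Suppose the remainder is nonzero, and let $a^k$ be the lowest order occurring in its coefficients. At this order only tree-level matrix elements of the divergence matter.

Between two gluons, only $\partial^\nu G'^2$ contributes. Between two quarks of flavor $f$, only $\partial^\nu S_f'$ contributes, since $T_f'$ is conserved for free quarks. The coefficients of the scalar operators therefore vanish at order $a^k$.

Now take two quarks of flavor $f$ and one gluon. The term of order $ga^k$ comes only from $\partial_\mu T_f'^{\mu\nu}$, which is the nonzero classical Lorentz force. The coefficient of $T_f'$ must thus vanish at order $a^k$ as well, a contradiction.

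The total EMT is conserved, generates translations, and has the on-shell matrix element $p^\mu p^\nu/p^0$. It follows that

$$\Phi(T)=(1,0,T'). \tag{12}$$

Next, the equation of motion $D_0\psi=O(1/m)$ and the identity $[D_0,\pi^i]=gE^i$ give

$$\partial_0\mathcal P^i=\psi^\dagger gE^i\psi+O(1/m),\qquad \partial_0\Sigma^i=O(1/m).$$

The divergence of Eq. (9) is therefore

$$\partial_\mu X^{\mu i}=-x_2\,m\nabla^i\rho+x_1\,\psi^\dagger gE^i\psi+\partial_\mu Y^{\mu i}+O(1/m). \tag{13}$$

Hence $\mathcal T_Q$ obeys Eq. (11), and so does $\mathcal T_Q+\lambda T$.

Conversely, suppose $X$ obeys Eq. (11). In states without heavy quarks this gives $\partial_\mu Y^{\mu i}=0$. By covariance $Y$ is conserved, so $Y=\lambda T'$. The tensor $X-\lambda T$ then has the same divergence as $X$ and no light part. Applying Eq. (13) to it, the term of order $m$ requires $x_2=0$, and the next term requires $x_1=1$. By (i), $X-\lambda T=\mathcal T_Q$.

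**Proof of (iii).** The total pressure vanishes, so $\lambda T$ does not contribute to $W$. In a hadron without valence $Q$, the energy associated with $\mathcal T_Q+\lambda T$ is $\lambda M+O(1/m^2)$. Decoupling thus requires $\lambda=0$. ∎

From now on, $U_Q$ and $W_Q$ refer to $\mathcal T_Q$. The subscript "rest" refers to $T-\mathcal T_Q$.

### 3.3 Explicit form

The traceless part and the trace of $\mathcal T_Q$ can be found separately. The scalar operators match as

$$S_Q\to s\,m\rho+c\,(\Theta'-S_L')+c_LS_L',\qquad S_L\to S_L',\qquad \Theta\to m\rho+\Theta'. \tag{14}$$

The trace of $\mathcal T_Q$ is the combination that matches onto $m\rho$ alone:

$$\Theta_Q=\frac{S_Q-c\,(\Theta-S_L)-c_LS_L}{s-c}. \tag{15}$$

The coefficients follow from the Feynman–Hellmann theorem, as in [13,14]. Let $\bar m$ be the $\overline{\rm MS}$ mass of $Q$, and let $a'=\zeta_aa$ and $m_f'=\zeta_mm_f$ be the decoupling relations. An insertion of $S_Q$ acts as $\partial/\partial\ln\bar m$. An insertion of $\Theta'-(1+\gamma_m')S_L'$ acts as $-b'\,\partial/\partial\ln a'$, where $b'=d\ln a'/d\ln\mu$. Therefore

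$$s=\frac{\partial\ln m}{\partial\ln\bar m},\qquad c=-\frac1{b'}\frac{\partial\ln\zeta_a}{\partial\ln\bar m},\qquad c_L=\frac{\partial\ln\zeta_m}{\partial\ln\bar m}-\gamma_m'c. \tag{16}$$

Using the decoupling constants of [13] at $\mu=m$, one finds

$$c=\frac{2}{3\beta_0'}\left[1+\Big(11-\frac{\beta_1'}{\beta_0'}\Big)a+O(a^2)\right],\qquad c_L=-6C_Fa\,c+O(a^2). \tag{17}$$

The on-shell sigma term is discussed at higher orders in [18]. Equation (15) has a simple meaning: $I_Q=m\,\partial M/\partial m$, with the parameters of the light theory held fixed.

For the traceless operators, write the heavy coefficient $x_1$ and the light part as

$$\bar T_Q\to\big(h_Q;\ \alpha_q\bar T_L'+\alpha_g\bar T_g'\big),\quad \bar T_L\to\big(h_L;\ \lambda_q\bar T_L'+\lambda_g\bar T_g'\big),\quad \bar T\to\big(1;\ \bar T_L'+\bar T_g'\big).$$

The $\alpha$'s and $\lambda$'s are second moments of the heavy-flavor operator matrix elements, known to three loops [19]. Canceling the light part and normalizing the heavy part gives

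$$\bar{\mathcal T}_Q=\frac{\bar T_Q-u\bar T_L-u'\bar T}{h_Q-uh_L-u'},\qquad u=\frac{\alpha_q-\alpha_g}{\lambda_q-\lambda_g},\qquad u'=\alpha_g-u\lambda_g. \tag{18}$$

Equations (15) and (18) give $\mathcal T_Q^{\mu\nu}=\bar{\mathcal T}_Q^{\mu\nu}+\frac14\eta^{\mu\nu}\Theta_Q$ to all orders. At one loop $\alpha_g=\frac23aL$, while $\alpha_q$ and $h_L$ vanish. Thus

$$\mathcal T_Q^{\mu\nu}=\left[1+C_Fa\left(\tfrac83L+\tfrac{34}9\right)\right]\bar T_Q^{\mu\nu}-\tfrac23aL\,\bar T_g^{\mu\nu}+\tfrac14\eta^{\mu\nu}\left[(1+6C_Fa)S_Q+\tfrac a3G^2\right]+O(a^2). \tag{19}$$

As a check, the explicit logarithms cancel the evolution $d\bar T_Q/d\ln\mu^2=a(-\frac83C_F\bar T_Q+\frac23\bar T_g)$.

### 3.4 Light quarks and gluons

Light quarks have no static limit, but the strong interaction does not distinguish flavors. We therefore require all flavors to be described by the same operator, with the same coefficients. By Eqs. (15) and (18), $\mathcal T_Q$ equals $z\bar T_Q+\frac14\eta\,wS_Q$ plus a flavor singlet, where

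$$z=\frac{1+u}{h_Q-uh_L-u'},\qquad w=\frac{1-c+c_L}{s-c}. \tag{20}$$

The unique flavor-symmetric extension is thus

$$\mathcal T_f^{\mu\nu}=\mathcal T_Q^{\mu\nu}+z\big(\bar T_f^{\mu\nu}-\bar T_Q^{\mu\nu}\big)+\tfrac14\eta^{\mu\nu}w\,(S_f-S_Q). \tag{21}$$

The gluon EMT is what remains of $T$. These tensors are independent of $\mu$, because the renormalization group commutes with flavor permutations.

In a hadron without valence $Q$, the first term of Eq. (21) drops out. Up to $O(1/m^2)$ we obtain

$$H_f=z\,\big(\langle x\rangle_f-\langle x\rangle_Q\big)M,\qquad I_f=w\,(\sigma_f-\sigma_Q), \tag{22}$$

and then $U_f=\frac14(3H_f+I_f)$ and $W_f=\frac14(H_f-I_f)$. Only flavor-nonsinglet matrix elements appear.

The light-quark tensors depend on the physical mass $m$ of the reference flavor, which sets the resolution. In real QCD one separates top, then bottom, and finally uses charm in Eq. (21). At each step, a tensor $Y$ of the lighter theory is lifted uniquely as $\Phi^{-1}(0,0,Y)$. The resulting decomposition contains no adjustable scale or parameter.

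## 4 Discussion

### 4.1 Back to the old schemes

The schemes of Section 2 all have traceless part $\bar T_Q$. By the theorem, the force law would require $\bar T_Q=\bar{\mathcal T}_Q+\lambda\bar T$. Compare this with Eq. (19). The coefficient of $\bar T_L$ gives $\lambda=O(a^2)$, and that of $\bar T_g$ then gives $L=0$. The coefficient of $\bar T_Q$ is left with the mismatch $\frac{34}9C_Fa$. None of these schemes obeys Eq. (11), at any scale.

The force law also settles the constant left free in [6]. When the reference mass goes to infinity, $w\to1$ and Eq. (22) becomes

$$I_f\to\sigma_f-\frac{2}{3\beta_0'}\,(M-\sigma_L). \tag{23}$$

This is the trace proposed in [6], now obtained from a physical condition. The D2 and D3 schemes differ from it at order $\alpha_s^0$.

The same applies to the quark tensor of [9], which carries no anomalous trace. For three massless flavors, the forward force form factor $4W_q/M$ gains $\frac29$ at leading order. This is sizable compared with a momentum fraction of about $0.57$.

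### 4.2 Virial theorem

Set $\Phi=(1,0,0)$ in Eq. (9) and integrate over space, so that total derivatives drop out. For a hadron containing $N_Q$ heavy quarks and antiquarks, with kinetic energy $K=\frac12\langle\mathcal K^{kk}\rangle$,

$$U_Q=N_Qm+K,\qquad W_Q=\tfrac23K. \tag{24}$$

The coefficients in Eq. (24) receive no radiative corrections. The omitted terms depend on the type of hadron.

For a single heavy quark, the spin-dependent terms vanish in the average over a heavy-quark spin multiplet. The average mass is $m+\bar\Lambda+\mu_\pi^2/2m$, and

$$U_Q=m+\frac{\mu_\pi^2}{2m},\qquad U_{\rm rest}=\bar\Lambda,\qquad W_Q=-W_{\rm rest}=\frac{\mu_\pi^2}{3m}, \tag{25}$$

up to $O(\Lambda_{\rm QCD}^3/m^2)$. These are the values suggested by the known heavy-quark virial and trace relations [20]. What is new is the renormalized QCD operator that produces them to all orders.

For a nonrelativistic hadron made of heavy quarks with velocity $v$, the corrections to Eq. (24) are of order $Kv^2$. Here $K$ is the kinetic energy of a Schrödinger wave function and is positive. In this limit, quarks are therefore repulsive and the light fields attractive, whatever the potential.

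The static limit provides a check. For a quark and an antiquark at distance $r$, the right-hand side of Eq. (11) is the force derived from the static potential $V(r)$ [21]. Multiplying Eq. (11) by the position and integrating by parts gives

$$3W_{\rm rest}(r)=-r\,V'(r). \tag{26}$$

This agrees with the sum rules for static sources [22]. It is nonpositive at every distance, since reflection positivity implies $V'\ge0$ [23]. Averaging it with $\langle rV'\rangle=2K$ reproduces Eq. (24).

### 4.3 Quarkonium at NNLO

Consider a weakly coupled quarkonium of mass $2m+E(m)$. Perturb the theory by the energy density $\epsilon_1\mathcal T_Q^{00}+\epsilon_2\mathcal T_Q^{kk}$. At first order, the mass shifts by $\epsilon_1U_Q+3\epsilon_2W_Q$. Because $Y=0$, the light sector is unchanged up to $O(1/m^2)$.

At tree level, the Dirac Hamiltonian becomes

$$\gamma^0Nm+\xi\,\boldsymbol\alpha\cdot\boldsymbol\pi+gA^0,\qquad N=1+\epsilon_1,\qquad \xi=1+\epsilon_1+\epsilon_2.$$

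With $m_*=Nm/\xi^2$, its Foldy–Wouthuysen expansion reads

$$Nm+gA^0+\frac{(\boldsymbol\sigma\cdot\boldsymbol\pi)^2}{2m_*}+\frac1{\xi^2}\left\{-\frac{(\boldsymbol\sigma\cdot\boldsymbol\pi)^4}{8m_*^3}-\frac{i}{8m_*^2}\big[\boldsymbol\sigma\cdot\boldsymbol\pi,\ \boldsymbol\sigma\cdot g\boldsymbol E\big]\right\}. \tag{27}$$

By Eq. (9), the rest-mass and kinetic coefficients are exact. The other terms first contribute at order $m\alpha_s^4$, so their loop corrections are beyond NNLO. The same holds for annihilation in a color-singlet state.

Let $\Delta$ be the level shift caused by the terms in braces. The perturbed mass is then $2Nm+E(m_*)+(\xi^{-2}-1)\Delta$. Expanding in $\epsilon_{1,2}$, we find

$$U_Q=2m-m\frac{\partial E}{\partial m}-2\Delta,\qquad 3W_Q=-2m\frac{\partial E}{\partial m}-2\Delta, \tag{28}$$

up to $O(m\alpha_s^5)$ times logarithms.

In the Coulomb field, $\Delta$ is the expectation value of

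$$-\frac{\boldsymbol p^4}{4m^3}+\frac{\pi C_F\alpha_s}{m^2}\,\delta^{(3)}(\boldsymbol r)+\frac{C_F\alpha_s}{2m^2r^3}\,\boldsymbol L\cdot\boldsymbol S.$$

For principal quantum number $n$ and orbital angular momentum $\ell$, this gives

$$\Delta=\frac{m(C_F\alpha_s)^4}{8n^3}\left[\frac3{8n}-\frac1{2\ell+1}+\delta_{\ell0}+\frac{\langle\boldsymbol L\cdot\boldsymbol S\rangle}{\ell(\ell+1)(2\ell+1)}\right], \tag{29}$$

where the last term is absent for $\ell=0$.

The binding energy is known at NNLO [24]. With the $n_l$-flavor coupling evaluated at $\mu_n=mC_F\alpha_s'(\mu_n)/n$, it has the form

$$E=-\frac{m(C_F\alpha_s')^2}{4n^2}\big(1+e_1a'+e_2a'^2\big),\qquad e_1=\frac{62}3-\frac{20}9n_l+4\beta_0'\sum_{k=1}^{n+\ell}\frac1k,$$

with $e_2$ independent of $m$. Since $d\ln a'/d\ln m=b'/(1-b')$, we arrive at

$$3W_Q=-2E\Big[1-4\beta_0'a'+\big(8\beta_0'^2-4\beta_1'-2\beta_0'e_1\big)a'^2\Big]-2\Delta. \tag{30}$$

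Equation (28) then gives $U_Q=2m+\frac32W_Q-\Delta$, and the light-field contributions follow from Eq. (2). No nonperturbative input is needed.

The term $\Delta$ can be checked in an abelian theory without running coupling or annihilation. There $E=E_2+\Delta+E_{\rm mag}$, where $E_2\propto\alpha^2$ and the other two terms are proportional to $\alpha^4$. The electric field energy is $\alpha\,\partial_\alpha E-E_{\rm mag}$, and the magnetic field energy is $-E_{\rm mag}$. Their sum is $2E+2\Delta$, which equals $M-U_Q$ from Eq. (28).

### 4.4 Phenomenology

The following estimates come from inserting published values into the lowest-order corrections above. We take $\mu=2$ GeV, $\alpha_s=0.30$ and $m_c=1.5$ GeV, which give $z\simeq1.17$ and $w\simeq1.19$. Two-loop and power corrections are not included and may be sizable for charm.

For the nucleon, the inputs collected in [7] are $\langle x\rangle_{u+d+s}=0.576$, $\langle x\rangle_g=0.414$ and $\sigma_L\simeq0.112M$. The momentum sum rule gives $\langle x\rangle_c\simeq0.010$, and Eqs. (14) and (17) give $\sigma_c\simeq0.070M$. Summing Eq. (22) over the light flavors yields $H_q\simeq0.64M$ and $I_q\simeq-0.12M$, so that

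$$U_q\simeq0.45M,\qquad U_g\simeq0.55M,\qquad W_q=-W_g\simeq0.19M. \tag{31}$$

For comparison, the inputs of [3] give $W_q\simeq0.11M$, and the $\overline{\rm MS}$ value at 2 GeV is $0.163(4)M$ [7]. The positive sign does not depend on the size of $z$ and $w$. It follows from $\langle x\rangle_q>3\langle x\rangle_c$ and $\sigma_L<3\sigma_c$, and at leading order the second condition is $\sigma_L<\frac2{11}M$.

For the $\eta_c$, the lattice results of [8] correspond to $W_c^{\overline{\rm MS}}\simeq0.20$ GeV and $\sigma_c\simeq2$ GeV. We ignore the fact that charm is not dynamical in that calculation. Equation (19) implies

$$W_c\simeq z\,W_c^{\overline{\rm MS}}-C_Fa\left(\tfrac29-\tfrac23L\right)\sigma_c\simeq0.25\ {\rm GeV},$$

where a negligible gluon term has been dropped. By Eq. (24), $K\simeq0.37$ GeV. The logarithmic potential model gives the same value [25], although agreement this close must be partly accidental.

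The $\overline{\rm MS}$ and new values are similar here because 2 GeV lies near the zero of Eq. (5) for charm. For bottom at the same scale, the self-pressure is about $0.2$ GeV per quark. Equation (25) gives only about $0.03$ GeV for $\mu_\pi^2\simeq0.4$ GeV$^2$.

## 5 Conclusions

We have shown that the color Lorentz force law determines the pressure of a heavy flavor, and that decoupling then determines its energy. The resulting EMT is unique to all orders in $\alpha_s$ and independent of the renormalization scale and scheme. Flavor symmetry extends it to light quarks. The energies and pressures of [3] are thereby fixed by physical conditions, which also select the invariant trace proposed in [6].

With this definition, quark repulsion follows from a virial theorem in nonrelativistic hadrons, and the decomposition of weakly coupled quarkonium is determined at NNLO. For the nucleon, repulsion follows from the known momentum fractions and sigma terms.

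The result has three limitations.

- Uniqueness is established order by order in the matching coefficients. At finite $m$, $U_Q$ inherits the $O(\Lambda_{\rm QCD})$ ambiguity of the pole mass, and $\mu_\pi^2$ has its usual power ambiguity [26].
- The light-quark decomposition retains a dependence on the mass of the reference flavor.
- We have given the traceless part explicitly only at one loop. The next order requires $h_Q$ and $h_L$ at two loops.

Since Eq. (21) is an operator identity, it also fixes the force density at nonzero momentum transfer. It would be worthwhile to repeat the extraction of [9] with this definition.
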